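\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}

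\begin{document}

\title[Rabinowitz Floer homology over the integers]{Rabinowitz Floer
homology over the integers: duality, coefficients, and ad\`eles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieliebak and Oancea proved that Rabinowitz Floer homology over a field is
a self-dual Tate vector space, and that the limit and the colimit in its
definition commute. We remove the restriction to fields. Over a principal
ideal domain, Rabinowitz Floer homology is the sum of a Tate module with a
unimodular intersection form and a module whose topological torsion carries
a perfect linking form. The limit and the colimit commute for all Liouville
domains if and only if the torsion subgroup of the coefficient group is the
sum of a divisible group and a bounded group. Necessity is proved using an
$8$-dimensional Weinstein domain whose integral Rabinowitz Floer homology
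contains the finite ad\`eles as a direct summand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a Liouville domain and $G$ an abelian group. Rabinowitz Floer
homology and cohomology with coefficients in $G$ are assembled from finite
action windows~\cite{CFO,CO18},
\begin{align*}
 RFH_*(\p V;G)&=\colim_b\lim_a RFH_*^{(a,b)}(\p V;G),\\
 RFH^*(\p V;G)&=\colim_a\lim_b RFH^*_{(a,b)}(\p V;G),
\end{align*}
where $a\to-\infty$ and $b\to\infty$. We regard the truncated groups as
discrete and give the limits and colimits their natural topologies. The two
theories are related by the Poincar\'e duality isomorphism~\cite{CO18,CHO}
\begin{equation}\label{eq:PD}
 PD:RFH_*(\p V;G)\longrightarrow RFH^{1-*}(\p V;G).
\end{equation}

Cieliebak and Oancea~\cite[Theorems 1.1 and 1.2]{CO} explained the meaning
of this isomorphism when $G$ is a field. Both sides are then Tate vector
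spaces, each is the topological dual of the other, and $PD$ is a
homeomorphism. A key step is that the limit and the colimit can be
interchanged. Their proof chooses compatible complements to subspaces, and
so does not apply over $\Z$. In this paper we find the integral form of
their duality theorem, and we determine exactly the coefficient groups for
which the interchange is valid.

\medskip
{\bf Tate modules and linking forms.} Let $R$ be a principal ideal domain
with fraction field $K$, both discrete. A \emph{Tate$^\omega$ module} is a
topological module isomorphic to $R^{(\alpha)}\oplus R^\beta$, where
$R^{(\alpha)}$ is a discrete direct sum, $R^\beta$ has the product
topology, and $\alpha,\beta$ are at most countable. These are the
elementary Tate modules of Drinfeld~\cite{Dr} with a countability
condition. For a linearly topologized $R$-module $A$ we write $A^*$ and
$A^\vee$ for the modules of continuous homomorphisms to $R$ and to $K/R$,
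topologized as in~\S\ref{sec:modules}. We set
\begin{align*}
 N(A)&=\{x\in A\mid \varphi(x)=0\text{ for all }\varphi\in A^*\},\\
 T(A)&=\{x\in A\mid x\text{ is torsion in $A/U$ for each open submodule }U\}.
\end{align*}
These are closed submodules with $T(A)\subset N(A)$. We call $T(A)$ the
\emph{topological torsion} of $A$.

\begin{theorem}\label{thm:main1}
Let $V$ be any Liouville domain and $R$ a principal ideal domain. Put
$A=RFH_*(\p V;R)$ and $B=RFH^*(\p V;R)$.

(a) The modules $A,B$ are Hausdorff and complete, and $PD$ is a topological
isomorphism. There is a topological splitting
$$
 A\cong N(A)\oplus R^{(\alpha)}\oplus R^\beta
$$
with $\alpha,\beta$ at most countable. The module $N(A)$ has an open
submodule which is a countable inverse limit of finitely generated torsion
modules, and $N(A)/T(A)$ is discrete, countably generated and torsion-free.

(b) The evaluation pairing induces an isomorphism of Tate$^\omega$ modules
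$$
 B/N(B)\stackrel{\simeq}{\longrightarrow} A^*=(A/N(A))^*.
$$

(c) The linking pairing induces a topological isomorphism
$$
 T(B)\stackrel{\simeq}{\longrightarrow} T(A)^\vee.
$$
\end{theorem}

Thus $PD$ yields a unimodular intersection form on $A/N(A)$ and a perfect
linking form on $T(A)$, as for a closed oriented manifold. If $R$ is a
field, then $N(A)=T(A)=0$ and we recover~\cite[Theorem~1.1]{CO}. If $R=\Z$,
then $N(A)$ is a locally compact group and $T(A)$ is isomorphic to its own
Pontryagin dual.

\medskip
{\bf Limits and colimits.} Our colimits are the algebraic ones, so they
need not be Hausdorff. In~\cite{CO} one divides by the closure of zero. The
next theorem gives the complete answer under both conventions. An abelian
group is called \emph{bounded} if it has finite exponent.

\begin{theorem}\label{thm:main2}
Let $G$ be an abelian group, and consider the canonical map
$$
 \kappa:\colim_b\lim_a RFH_*^{(a,b)}(\p V;G)\longrightarrow
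 \lim_a\colim_b RFH_*^{(a,b)}(\p V;G).
$$

(a) For every Liouville domain $V$, the map $\kappa$ is a continuous open
surjection whose kernel is the closure of zero.

(b) The map $\kappa$ is bijective, and hence a topological isomorphism, for
every Liouville domain $V$ if and only if the torsion subgroup of $G$ is
the direct sum of a divisible group and a bounded group.
\end{theorem}

The condition in (b) holds for $\Z$ and $\Q/\Z$, for every integral domain,
and for every finitely generated module over a Noetherian ring. It fails
for $\bigoplus_k\Z/2^k$ and for the product of fields $\prod_p\F_p$.
Part (a) leads to a duality theorem with no hypothesis on the coefficients.

\begin{corollary}\label{cor:pontryagin}
Let $V$ be a Liouville domain and $G$ an abelian group with compact
Pontryagin dual $\wh G$. The Hausdorff quotient of $RFH_*(\p V;G)$ is
Pontryagin reflexive. Its dual is the Hausdorff quotient of
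$RFH^*(\p V;\wh G)$, where the truncated cohomology groups carry their
compact topologies.
\end{corollary}

{\bf Ad\`eles.} Over a field, Rabinowitz Floer homology is the sum of a
discrete space and a linearly compact one. Over $\Z$ there is no such
decomposition in general. Let $\Af=\lim_m\Q/m\Z$ be the group of finite
ad\`eles, the limit being taken over the positive integers ordered by
divisibility.

\begin{theorem}\label{thm:main3}
For each even $n\geq4$ there is a Weinstein domain $V$ of dimension $2n$
such that, as topological groups,
$$
 RFH_*(\p V;\Z)\cong\Af\oplus Y
$$
for a nonzero discrete $\Q$-vector space $Y$. For this $V$, the map
$\kappa$ fails to be injective for every $G$ that violates the condition of
Theorem~\ref{thm:main2}(b).
\end{theorem}

In this example $0\neq T(A)\neq N(A)=A$ and $A^*=0$. So the statement
of~\cite[Theorem 1.1]{CO} is false over $\Z$ even when $A$ is torsion-free.
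Theorem~\ref{thm:main1}(c) here reflects the classical self-duality
of~$\Af$.

\begin{remark}
We do not know the least dimension in which $\kappa$ can fail to be
injective. We also do not discuss the product and the coproduct, which are
treated over fields in~\cite[Theorem 1.3]{CO}.
\end{remark}

{\bf Organization of the paper.} Sections~\ref{sec:modules}
and~\ref{sec:bidirected} contain the algebra of limits and colimits.
Cieliebak and Frauenfelder~\cite{CF} showed that, for general Morse-type
systems over a field, $\kappa$ is surjective but need not be injective.
Proposition~\ref{prop:kappa} extends their surjectivity to all coefficients
and identifies the kernel. Its injectivity criterion goes back to Frei and
Macdonald~\cite{FM}.

In Section~\ref{sec:kappa} we prove Theorem~\ref{thm:main2}(a), the
sufficiency in Theorem~\ref{thm:main2}(b), and
Corollary~\ref{cor:pontryagin}. As in~\cite{CO}, the geometric input is the
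exact sequence of Cieliebak, Frauenfelder and Oancea~\cite{CFO}.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:duality}.

Sections~\ref{sec:group} and~\ref{sec:example} prove
Theorem~\ref{thm:main3}, and with it the necessity in
Theorem~\ref{thm:main2}(b). The idea of inverting primes in symplectic
homology is due to Abouzaid and Seidel~\cite{AS2}. The method of doing so
by removing Lagrangian discs is due to Lazarev and Sylvan~\cite{LS}. These
works invert finitely many primes. We need to invert all of them while
keeping nonzero the map from symplectic cohomology to symplectic homology.
A trace on a finitely presented ring detects this map.

\section{Linearly topologized modules}\label{sec:modules}

In this section $R$ is a principal ideal domain. A topology on an
$R$-module is \emph{linear} if it is translation invariant and $0$ has a
neighborhood basis of open submodules. Limits carry the limit topology. The
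colimit of a sequence of topological abelian groups $A_j$ carries the
finest group topology for which the canonical maps are continuous. It is
the quotient of the box topology on $\bigoplus A_j$.

A submodule $L$ of a linearly topologized module $A$ is \emph{linearly
bounded} if its image in $A/U$ is finitely generated for each open
submodule $U$. We topologize $A^*$ and $A^\vee$ by taking the annihilators
of the linearly bounded submodules as a neighborhood basis of $0$. For a
complete space over a field, this is the topology used in~\cite{CO}.
Elements of $A^*$ are called \emph{functionals}.

A \emph{tower} is an inverse system indexed by $\N$. If a tower satisfies
the Mittag-Leffler condition, then $\lim^1$ vanishes, and the image of the
limit in any term equals the image of some later term. This applies to
towers of finitely generated torsion modules, since these have finite
length. We also use Baire's theorem in the following form: if a complete
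metrizable abelian group is a countable union of closed subgroups, then one
of them is open.

\subsection{Free modules and Tate modules}

The first lemma is classical; for $R=\Z$ it is due to K.~Stein.

\begin{lemma}\label{lem:stein}
If $X$ is discrete and countably generated, then $X/N(X)$ is free. Hence
$N(X)$ is a direct summand and $N(X)^*=0$.
\end{lemma}

\begin{proof}
Functionals separate the points of $X/N(X)$. So a submodule of finite rank
embeds in some $R^r$ and is finitely generated. Exhaust $X/N(X)$ by an
increasing sequence of saturated submodules of finite rank. The successive
quotients are finitely generated and torsion-free, hence free, and so the
union is free. A functional on the summand $N(X)$ extends to $X$ and
therefore vanishes.
\end{proof}

\begin{lemma}\label{lem:tate}
Let $Z=R^{(\alpha)}\oplus R^\beta$ be Tate$^\omega$, and let $A$ be a
complete metrizable linearly topologized module.

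(a) $Z^*\cong R^\alpha\oplus R^{(\beta)}$.

(b) A continuous open linear surjection $A\to Z$ has a continuous linear
section.

(c) A linear map $\Psi:A\to Z$ is continuous if $\varphi\circ\Psi$ is
continuous for each $\varphi\in Z^*$.
\end{lemma}

\begin{proof}
(a) A functional on $R^\beta$ depends on finitely many coordinates. A
submodule of $Z$ is linearly bounded if and only if its projection to
$R^{(\alpha)}$ is finitely generated. The claim follows.

(b) Lift a basis of $R^{(\alpha)}$ arbitrarily. If $\beta$ is infinite, the
standard vectors of $R^\beta$ tend to $0$, so by openness they have lifts
$x_k\to0$. Send $(r_k)$ to $\sum r_kx_k$.

(c) The component in $R^\beta$ is continuous by assumption. Let
$\psi_1,\psi_2,\dots$ be the coordinates of the component in
$R^{(\alpha)}$. The closed submodules $\bigcap_{k\geq m}\ker\psi_k$ exhaust
$A$, so one of them is open. Hence $\bigcap_{k\geq1}\ker\psi_k$ is open.
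\end{proof}

\subsection{A structure theorem for limits}

\begin{proposition}\label{prop:tower}
Let $D$ be a countably generated module with finitely generated submodules
$I_0\supset I_1\supset\cdots$. Consider an exact sequence of towers of
discrete modules
$$
 0\to D/I_i\to X_i\to P_i\to0
$$
with each $P_i$ finitely generated, and let $A=\lim X_i$.

(a) The submodule $N(A)$ is a topological direct summand, and $A/N(A)$ is
Tate$^\omega$. Every functional on $A$ is induced by a functional on
some~$X_i$.

(b) The module $N(A)$ has an open submodule which is the limit of a tower
of finitely generated torsion modules. The quotient $N(A)/T(A)$ is
discrete, countably generated and torsion-free.
\end{proposition}

\begin{proof}
We may discard finitely many indices, and so assume that all $I_i$ have the
same rank. Put $N_i=N(X_i)$, $\ol X_i=X_i/N_i$ and $N=\lim N_i$. Let $U_i$
be the kernel of $A\to X_i$.

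\emph{Step 1. The sequence $0\to N\to A\to\lim\ol X_i\to0$ is exact, and
the map $A\to\lim\ol X_i$ is open.}

The modules $I_i/I_{i'}$, $i'\geq i$, are torsion. So the set of
functionals on $D$ that vanish on $I_i$ does not depend on $i$. Let $D'$ be
their common kernel, so that $N(D/I_i)=D'/I_i$. Since $\Ext^1(P_i,R)$ is
torsion, each functional on $D/I_i$ extends to $X_i$ after multiplication
by a nonzero scalar. Therefore $N_i\cap(D/I_i)=D'/I_i$. The image $S_i$ of
$N_i$ in $P_i$ is killed by all functionals on $P_i$, so it is a finitely
generated torsion module. We obtain exact sequences
\begin{equation}\label{eq:Ni}
 0\to D'/I_i\to N_i\to S_i\to0.
\end{equation}
The left tower has surjective maps and the right one is Mittag-Leffler.
Hence $(N_i)$ is Mittag-Leffler, which gives exactness.

Given $i$, choose $k\geq i$ such that $N_k$ and $N$ have the same image in
$N_i$. If $\bar x\in\lim\ol X_i$ has $\bar x_k=0$, then any lift of
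$\bar x$ can be corrected by an element of $N$ so that it lies in $U_i$.
This proves openness.

\emph{Step 2. The module $\lim\ol X_i$ is Tate$^\omega$, and each
functional on it is induced from some $\ol X_i$.}

The module $\ol X_i$ is free by Lemma~\ref{lem:stein}. It contains
$F=D/D'$ with finitely generated quotient. Let $F_i$ be the saturation of
$F$ in $\ol X_i$. The maps $F_{i+1}\to F_i$ are the identity on $F$, hence
injective. Since $F_i/F$ has finite length, they are isomorphisms for
$i\geq i_1$, say. The quotient $\ol X_{i_1}/F_{i_1}$ is free, so there is a
retraction $\ol X_{i_1}\to F_{i_1}$. Composing it with the maps of the
tower gives a splitting of towers
$$
 \ol X_i=F_{i_1}\oplus Y_i,\qquad i\geq i_1.
$$
Here $F_{i_1}\cong R^{(\alpha)}$ and the $Y_i$ are free of finite rank.

Let $Y=\colim Y_i^*$. Then $\lim Y_i=\Hom(Y,R)=\Hom(Y/N(Y),R)$ with the
topology of pointwise convergence. By Lemma~\ref{lem:stein} this is
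isomorphic to some $R^\beta$. A functional on it is evaluation at an
element of $Y$, and so is induced from some $Y_i$.

\emph{Step 3. $N=N(A)$.}

Functionals on $X_i$ induce functionals on $A$, so $N(A)\subset N$.
Conversely, let $\varphi\in A^*$, and choose $i$ with $\varphi(U_i)=0$. The
submodule $N'=\lim D'/I_k$ of $N$ maps onto $D'/I_i$. This module has no
nonzero functionals by Lemma~\ref{lem:stein}, so $\varphi(N')=0$.
By~\eqref{eq:Ni}, $N/(N'+N\cap U_i)$ embeds in the torsion module $S_i$.
Hence $\varphi(N)=0$.

Steps 1--3 and Lemma~\ref{lem:tate}(b) prove (a). For (b), note that the
kernel of $N_{i'}\to N_i$ is an extension of a submodule of $S_{i'}$ by
$I_i/I_{i'}$. So it is finitely generated and torsion. The limit of these
kernels is the open submodule $N\cap U_i$ of $N$, which therefore lies in
$T(A)$. Finally, $N/(N\cap U_i)\subset N_i$ is countably generated, and
$T(A)$ is saturated in $A$.
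\end{proof}

\section{Bidirected systems}\label{sec:bidirected}

A \emph{bidirected system} is a family of discrete abelian groups $E_{ij}$,
$i,j\geq0$, with commuting structure maps $E_{i'j}\to E_{ij}$ for
$i'\geq i$ and $E_{ij}\to E_{ij'}$ for $j'\geq j$. We write
$$
 A_j=\lim_iE_{ij},\qquad X_i=E_{i\infty}=\colim_jE_{ij},\qquad
 A_\infty=\lim_iX_i.
$$
There is a canonical continuous map $\kappa:\colim_jA_j\to A_\infty$. For
$j\leq\infty$ we let $O_{ij}$ be the kernel of $A_j\to E_{ij}$. For fixed
$j$ these subgroups form a neighborhood basis of $0$ in $A_j$.

\begin{definition}
The system is \emph{exact} if, for all $i\leq i'$ and $j\leq j'$, the
sequence
\begin{equation}\label{eq:square}
 E_{i'j}\longrightarrow E_{ij}\oplus E_{i'j'}\longrightarrow E_{ij'}
\end{equation}
is exact. Here the second map is the difference of the structure maps. An
exact system is \emph{eventually cartesian} if there are $i_0,j_0$ such
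that the first map is injective whenever $i\geq i_0$ and $j\geq j_0$.
\end{definition}

Since colimits are exact, both properties extend to $j'=\infty$.

\begin{lemma}\label{lem:lift}
Let the system be exact and $j\leq j'\leq\infty$. Suppose that
$x\in A_{j'}$, and that $y\in E_{ij}$ maps to the component
$x_i\in E_{ij'}$. Then $x$ has a preimage in $A_j$ whose $i$-th component
is $y$.
\end{lemma}

\begin{proof}
Exactness gives an element of $E_{i+1,j}$ that maps to both $y$ and
$x_{i+1}$. Continue by induction.
\end{proof}

\begin{proposition}\label{prop:kappa}
For an exact system, $\kappa$ is an open surjection whose kernel is the
closure of zero. For an eventually cartesian system, it is a topological
isomorphism.
\end{proposition}

\begin{proof}
If $x\in A_\infty$, then $x_0$ comes from some $E_{0j}$, so $x$ comes from
$A_j$ by Lemma~\ref{lem:lift}. Thus $\kappa$ is surjective.

The same lemma with $y=0$ shows that $O_{ij}\to O_{ij'}$ is onto for
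$j\leq j'\leq\infty$. So the image $O_i$ of $O_{ij}$ in $\colim A_j$ is
independent of $j$, and $\kappa(O_i)=O_{i\infty}$. In fact
$O_i=\kappa^{-1}(O_{i\infty})$, because an element of $E_{ij}$ that
vanishes in $X_i$ already vanishes in some $E_{ij'}$. In particular $O_i$
is open. Every neighborhood of $0$ contains the image of some $O_{i0}$, so
the $O_i$ form a neighborhood basis of $0$. It follows that $\kappa$ is
open and that $\ker\kappa=\bigcap O_i$ is the closure of zero.

Now let the system be eventually cartesian, and let $y\in A_j$ vanish in
$A_\infty$. After increasing $j$ we may assume $j\geq j_0$ and $y_{i_0}=0$.
For $i\geq i_0$ the component $y_i$ maps to zero in $E_{i_0j}\oplus X_i$.
Hence $y=0$.
\end{proof}

\section{Commuting $\lim$ and $\colim$}\label{sec:kappa}

\subsection{Finite action windows}\label{sec:input}

Let $V$ be a Liouville domain of dimension $2n$. Choose
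$0<b_0<b_1<\cdots$ outside the action spectrum, with $b_j\to\infty$ and
$b_0$ smaller than the least period of a closed Reeb orbit. Put
\begin{align*}
 E_{ij}&=RFH_*^{(-b_i,b_j)}(\p V;G),& D_j&=SH_*^{(-\infty,b_j)}(V;G),\\
 E^{ij}&=RFH^*_{(-b_i,b_j)}(\p V;G),& P_i&=SH^{-*}_{(-\infty,b_i)}(V;G).
\end{align*}
We write $D_j(G)$ and so on when the coefficients need to be specified, and
we mostly suppress gradings. We use the following results.

\begin{enumerate}
\item[(F1)] There are free $\Z$-complexes $C_{ij}$ and $C_j$ of finite rank
such that $E_{ij}$ and $E^{ij}$ are the homology and cohomology of $C_{ij}$
with coefficients in $G$. Likewise $D_j$ and $P_j$ are the homology and
cohomology of $C_j$. The structure maps are induced by integral chain maps.

\item[(F2)] There are long exact sequences, natural in $i$, $j$ and $G$,
$$
 \cdots\to P_i\stackrel{\eps_{ij}}{\longrightarrow}D_j
 \stackrel{\iota}{\longrightarrow}E_{ij}
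 \stackrel{\pi}{\longrightarrow}P_i\to\cdots.
$$
In particular, $\eps_{ij}$ factors as $P_i\to P_0\to D_0\to D_j$. Up to
sign, $\eps_{00}$ is the natural map
$$
 P_0=H^{n-*}(V,\p V)\cong H_{n+*}(V)\longrightarrow H_{n+*}(V,\p V)=D_0.
$$
See~\cite[Propositions 1.3 and 2.9]{CFO}.

\item[(F3)] The map~\eqref{eq:PD} is induced by an isomorphism of
bidirected systems $E_{ij}\cong E^{ji}$. See~\cite[\S9]{CO18}
and~\cite[Theorem 4.8]{CHO}.
\end{enumerate}

These statements involve only finite action windows. They come from chain
maps and homotopies between finitely generated Floer complexes, which are
defined over $\Z$ using coherent orientations. Fields are needed in the
references only for the passage to inverse limits; compare the discussion
of coefficients in~\cite[\S1]{CO18}.

By (F3), $PD$ is a topological isomorphism for every $G$, and each result
on homology has a counterpart in cohomology.

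\subsection{The interchange}

Consider the following subgroups of $D_0$:
$$
 I_i=\eps_{i0}(P_i),\qquad J_j=\ker(D_0\to D_j).
$$
The $I_i$ decrease and the $J_j$ increase.

\begin{lemma}\label{lem:exact}
The system $(E_{ij})$ is exact. The first map in~\eqref{eq:square} is
injective if $I_i=I_{i'}$ or $J_j=J_{j'}$.
\end{lemma}

\begin{proof}
Let $y\in E_{ij}$ and $x\in E_{i'j'}$ have the same image in $E_{ij'}$.
Then $\pi(x)\in P_{i'}$ maps to $\pi(y)\in P_i$, so
$\eps_{i'j}\pi(x)=\eps_{ij}\pi(y)=0$. Thus $\pi(x)=\pi(z)$ for some
$z\in E_{i'j}$. After subtracting the images of $z$ we may assume that
$\pi(x)$ and $\pi(y)$ vanish. Write $y=\iota(d)$ and $x=\iota(d')$ with
$d\in D_j$ and $d'\in D_{j'}$. In $D_{j'}$ we have $d'-d=\eps_{ij'}(w)$ for
some $w\in P_i$. The element $\iota(d+\eps_{ij}(w))\in E_{i'j}$ maps to $y$
and to $x$. This proves exactness.

Now let $z\in E_{i'j}$ vanish in both $E_{ij}$ and $E_{i'j'}$. Then
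$\pi(z)=0$, so $z=\iota(d)$ with $d\in D_j$. The first vanishing says that
$d$ is the image of some $v\in I_i$. The second says that
$v\in I_{i'}+J_{j'}$. Under either hypothesis we get $v\in I_{i'}+J_j$, and
so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(a) and of sufficiency in (b)]
Part (a) follows from Lemma~\ref{lem:exact} and
Proposition~\ref{prop:kappa}.

Let $G$ satisfy the condition in (b). Divisible subgroups and bounded pure
subgroups are direct summands, and bounded groups are direct sums of cyclic
groups~\cite[\S\S17, 21, 27]{Fu}. Hence $G$ is a finite direct sum of
groups of the three types below. Since $\kappa$ respects finite direct
sums, it suffices to show in each case that $(I_i)$ or $(J_j)$ is
eventually constant. Note that $J_j(\Z)$ and $J_j(\Z/q)$ are eventually
constant, being increasing sequences in finitely generated groups.

If $G$ is torsion-free, then it is flat and $J_j(G)=J_j(\Z)\otimes G$.

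If $G$ is a direct sum of copies of $\Z/q$, then $J_j(G)$ is the
corresponding sum of copies of $J_j(\Z/q)$.

If $G$ is divisible, then it is injective and $P_i(G)=\Hom(D_i(\Z),G)$. The
image of $P_i(G)$ in $P_0(G)$ is the annihilator of $J_i(\Z)$. So this
image is eventually constant, and so is $I_i(G)$.
\end{proof}

\subsection{Pontryagin duality}

We use the strong reflexivity of a countable product $\Pi$ of locally
compact abelian groups~\cite[\S\S14, 17]{Ban}. The dual $\wh\Pi$ is the
direct sum of the duals with the box topology. Each closed subgroup of
$\wh\Pi$ equals its double annihilator. Each closed subgroup $H\subset\Pi$
is reflexive, and $\wh\Pi/H^\perp\to\wh H$ is a topological isomorphism.

\begin{proof}[Proof of Corollary~\ref{cor:pontryagin}]
By Theorem~\ref{thm:main2}(a), the Hausdorff quotient of $RFH_*(\p V;G)$ is
the closed subgroup $H=\lim X_i$ of $\prod X_i$. So it is reflexive.

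By (F1), $E^{ij}(\wh G)$ is the Pontryagin dual of $E_{ij}(G)$. Hence
$\wh X_i=\lim_jE^{ij}(\wh G)$, and
$$
 RFH^*(\p V;\wh G)=\colim\wh X_i=\Bigl(\bigoplus\wh X_i\Bigr)\Big/\,S,
$$
where $S$ is generated by the relations of the direct system. The
annihilator of $S$ in $\prod X_i$ is $H$. Thus $H^\perp$ is the closure of
$S$, which proves the claim.
\end{proof}

\section{Duality over a principal ideal domain}\label{sec:duality}

In this section we prove Theorem~\ref{thm:main1}, so we take $G=R$. The
modules $E_{ij}$, $D_j$ and $P_i$ are finitely generated. In particular
$J_j$ is constant for $j\geq j_0$, say. By Lemma~\ref{lem:exact},
\begin{equation}\label{eq:inj}
 E_{ij}\to E_{0j}\oplus X_i\quad\text{is injective for all $i\geq0$,
 $j\geq j_0$.}
\end{equation}
By Proposition~\ref{prop:kappa} and (F3) we have topological
identifications
$$
 A=\colim_jA_j=\lim_iX_i,\qquad B=\colim_iB_i=\lim_jX^j,
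$$
where $B_i=\lim_jE^{ij}$ and $X^j=\colim_iE^{ij}$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(a)]
As limits of towers of discrete modules, $A$ and $B$ are complete and
metrizable. Let $D=\colim D_j=SH_*(V;R)$, and let $I_i'$ be the image of
$I_i$ in $D$. The colimit of (F2) over $j$ gives exact sequences
\begin{equation}\label{eq:Xi}
 0\to D/I_i'\to X_i\to\ker(P_i\to D)\to0.
\end{equation}
Now apply Proposition~\ref{prop:tower}. By (F3), its conclusions hold for
$B=\lim X^j$ as well.
\end{proof}

\subsection{The evaluation pairing}

For $y\in B_i$ and $x\in A_j$, define $\langle y,x\rangle\in R$ by
evaluating the component of $y$ in $E^{ij}$ on the component of $x$ in
$E_{ij}$. This is compatible with the structure maps, so it defines a
pairing $B\times A\to R$. For fixed $y\in B_i$ it factors through $X_i$,
and for fixed $x\in A_j$ it factors through $X^j$. Hence it is continuous
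in each variable.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(b)]
The universal coefficient theorem gives natural exact sequences
\begin{equation}\label{eq:UCT}
 0\to\Ext^1(E_{ij},R)\to E^{ij}\to\Hom(E_{ij},R)\to0.
\end{equation}
The left terms are finitely generated torsion modules. So the limit over
$j$ is exact, and $B_i\to\Hom(X_i,R)$ is onto. By
Proposition~\ref{prop:tower}(a), the map $B\to A^*$ is onto. The same
argument for the dual complexes shows that $A\to B^*$ is onto. Consequently
the kernel of $B\to A^*$ is $N(B)$, and we obtain a linear bijection
$$
 \Phi:B/N(B)\to A^*.
$$

The images of the $A_j$ in $A$ contain the open submodule $O_{0\infty}$ and
exhaust $A$. Hence each linearly bounded submodule of $A$ lies in the image
of some $A_j$. It is then annihilated by the open submodule
$\ker(B\to X^j)$. So $\Phi$ is continuous.

By part (a) and Lemma~\ref{lem:tate}(a), both $A^*=(A/N(A))^*$ and $B/N(B)$
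are Tate$^\omega$. A functional on $B/N(B)$ is given by pairing with some
$x\in A$. Its composition with $\Phi^{-1}$ is evaluation at $x$, which is
continuous on $A^*$. So $\Phi^{-1}$ is continuous by
Lemma~\ref{lem:tate}(c).
\end{proof}

\subsection{The linking pairing}

Let $T_{ij}\subset E_{ij}$ and $T^{ij}\subset E^{ij}$ be the torsion
submodules. By~\eqref{eq:UCT} there are natural isomorphisms
\begin{equation}\label{eq:link}
 T^{ij}\cong\Ext^1(E_{ij},R)\cong\Hom(T_{ij},K/R).
\end{equation}
These are the linking pairings in finite action windows. They pair degree
$k+1$ with degree $k$. Taking torsion submodules commutes with colimits, so
\begin{equation}\label{eq:T}
 T(A)=\lim_i\colim_jT_{ij},\qquad T(B)=\lim_j\colim_iT^{ij}.
\end{equation}
To pair these modules we must interchange the limit and the colimit in one
of them. Put $L_j=\lim_iT_{ij}\subset A_j$.

\begin{lemma}\label{lem:torsion}
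We have $T(A)=\colim_jL_j$. For $j\geq j_0$ the map $L_j\to T(A)$ is
continuous and open. Its image is linearly bounded, and each linearly
bounded submodule of $T(A)$ lies in one of these images.
\end{lemma}

\begin{proof}
Let $j\geq j_0$. Suppose that $y\in A_j$ has its component $y_0$ in
$T_{0j}$ and maps into $T(A)$. Then every $y_i$ is torsion
by~\eqref{eq:inj}, so $y\in L_j$.

If $x\in T(A)$, then $x_0$ comes from $T_{0j}$ for some $j\geq j_0$. By
Lemma~\ref{lem:lift} and the preceding observation, $x$ comes from $L_j$.
Since $\colim L_j\to\colim A_j=A$ is injective, the first claim follows.

In the same way, $L_j\cap O_{ij}$ maps onto $T(A)\cap O_{i\infty}$ for all
$i$ and all $j\geq j_0$. This proves openness. The image of $L_j$ in $X_i$
lies in the image of $T_{ij}$, so it is finitely generated. The last claim
holds because the images of the $L_j$ form an increasing exhaustion of
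$T(A)$ by open submodules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(c)]
The natural map
$$
 \colim_i\Hom(T_{ij},K/R)\longrightarrow L_j^\vee
$$
is onto because $K/R$ is an injective module. It is injective because the
tower $(T_{ij})_i$ is Mittag-Leffler. By Lemma~\ref{lem:torsion}, $T(A)^\vee$
is the limit of the discrete modules $L_j^\vee$. Using~\eqref{eq:link}
and~\eqref{eq:T} we obtain topological isomorphisms
$$
 T(A)^\vee=\lim_jL_j^\vee\cong\lim_j\colim_iT^{ij}=T(B).
$$
The resulting pairing $T(B)\times T(A)\to K/R$ is the one induced
by~\eqref{eq:link}.
\end{proof}

For $R=\Z$ the images of the $L_j$ are compact open subgroups. Every
continuous character $T(A)\to\R/\Z$ has open kernel, and hence takes values
in $\Q/\Z$. So $T(A)^\vee$ is the Pontryagin dual of $T(A)$, as stated in
the Introduction.

\section{A finitely presented group}\label{sec:group}

Rings in this section are associative and unital. A \emph{trace} on a
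$\Q$-algebra is a $\Q$-valued linear form $\tau$ with $\tau(xy)=\tau(yx)$.
The algebraic input for Theorem~\ref{thm:main3} is the following.

\begin{proposition}\label{prop:group}
There are a finitely presented group $\Gamma$ and elements
$g_1,g_2,g_3\in\Gamma$ with the following properties.

(a) There is a ring homomorphism from $\Z[\Gamma]$ to a $\Q$-algebra
$\mathcal B$ that sends each $1-g_i$ to a unit, and $\mathcal B$ has a
trace which is nonzero on $1$.

(b) Let $p$ be a prime. If a ring homomorphism from $\Z[\Gamma]$ to an
$\F_p$-algebra $S$ sends each $1-g_i$ to a unit, then $S=0$.
\end{proposition}

\subsection{A ring with a trace}

\begin{lemma}\label{lem:ring}
There is a finitely presented ring $\Lambda$ which is a $\Q$-algebra and
has a trace $\tau$ with $\tau(1)=1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated over $\Z$ by $s,t,f,a,b$. With $e=1-ts$, the
relations are
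\begin{equation}\label{eq:relations}
 st=1,\qquad fe=e,\qquad ft(1+f)=tf,\qquad aeb=1.
\end{equation}
We claim that $kft^{k-1}e=t^{k-1}e$ for all $k\geq1$. For $k=1$ this is the
second relation. If it holds for $k$, multiply the third relation on the
right by $kt^{k-1}e$. This gives $(k+1)ft^ke=t^ke$. It follows that
$$
 k\cdot as^{k-1}ft^{k-1}eb=aeb=1.
$$
So $\Lambda$ is a $\Q$-algebra.

Let $\Lambda_0$ be the $\Q$-algebra generated by $s,t,f$ subject to the
first three relations. It has a homomorphism $\theta:\Lambda_0\to\Q$ with
$\theta(s)=\theta(t)=1$ and $\theta(f)=0$. It also acts on the vector space
with basis $v_1,v_2,\dots$ by
$$
 tv_k=v_{k+1},\qquad sv_{k+1}=v_k,\qquad sv_1=0,\qquad fv_k=v_k/k.
$$
Here $e$ is the projection onto $v_1$, so $e\neq0$ in $\Lambda_0$. Choose a
linear form $\varphi$ on $\Lambda_0$ with $\varphi(e)=1$.

We now define $\tau$ on the free product of $\Lambda_0$ and
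$\Q\langle a,b\rangle$. The rule imitates the contraction of annihilation
and creation operators on a Fock space. The free product is the direct sum,
over all words $w_1\cdots w_r$ in the letters $a,b$, of copies of
$\Lambda_0^{\otimes(r+1)}$. Write a monomial $x_0w_1x_1\cdots w_rx_r$, with
$x_k\in\Lambda_0$, around a circle, and multiply the adjacent coefficients
$x_r,x_0$. A \emph{contraction} replaces a segment $axb$, with
$x\in\Lambda_0$, by the scalar $\varphi(x)$, and multiplies the
coefficients that become adjacent. A contraction is possible as long as
both letters occur. Contract until this is no longer the case. If a letter
remains, the value of $\tau$ is $0$. Otherwise apply $\theta$ to the one
remaining coefficient.

Two distinct possible contractions involve disjoint pairs of letters, and
each remains possible after the other. Performing them in either order
gives the same cyclic word, except when $r=4$. In that case the two results
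are the same multiple of $yz$ and of $zy$ for some $y,z\in\Lambda_0$, and
$\theta(yz)=\theta(zy)$. By induction on $r$, the value is independent of
the order of the contractions. It is multilinear in the $x_k$, so $\tau$ is
well defined.

By construction $\tau(1)=1$ and $\tau(uv)=\tau(vu)$. Contracting $aeb$
first shows that $\tau(u\,aeb\,v)=\tau(uv)$. Hence $\tau$ descends to the
quotient by the relation $aeb=1$, which is $\Lambda\otimes\Q=\Lambda$.
\end{proof}

\subsection{Steinberg groups}

We need two facts about the Steinberg groups $\St_m$. First, $\St_m(\Lambda)$
is finitely presented if $m\geq4$ and $\Lambda$ is a finitely presented
ring~\cite[Theorem 3]{KM}. Second, $\St_8(\Q)$ is a perfect central
extension of $SL_8(\Q)$~\cite[\S\S5, 9]{Mi}.

The second fact implies that an element of $\St_8(\Q)$ with non-scalar
image in $SL_8(\Q)$ normally generates $\St_8(\Q)$. Indeed, its normal
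closure maps onto the simple group $PSL_8(\Q)$. The quotient by the normal
closure is therefore both solvable and perfect.

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Suppose that elements $x_1,x_2,x_3$ of a ring satisfy
\begin{equation}\label{eq:clifford}
 x_i^2=1,\qquad x_ix_j+x_jx_i=-1\quad(i\neq j).
\end{equation}
Put $u=x_1x_2x_1x_3$. Since $x_1x_2x_1=-x_1-x_2$, we have
$$
 u=-(x_1+x_2)x_3,\qquad u^{-1}=-x_3(x_1+x_2).
$$
Thus $u+u^{-1}=2$. Hence $(u-1)^2=0$ and
\begin{equation}\label{eq:unipotent}
 u^k=1+k(u-1)\qquad(k\geq1).
\end{equation}

Over $\Q$, the relations~\eqref{eq:clifford} define a Clifford algebra of
dimension $8$, with the ordered square-free monomials as a basis. In
particular $u\neq1$ there. In the regular representation each $x_i$ is an
involution that exchanges the even and odd parts. So it has the eigenvalues
$\pm1$ with multiplicity $4$, and lies in $SL_8(\Q)$. For $i\neq j$ the
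element $g=x_ix_j$ satisfies $g+g^{-1}=-1$. Therefore $g^3=1$ and
$(1-g)(1-g^{-1})=3$.

Choose lifts $\xi_i\in\St_8(\Q)$ of the $x_i$. We use the same letters for
their images under $\St_8(\Q)\to\St_8(\Lambda)$. Let $\Gamma$ be the
quotient of $\St_8(\Lambda)$ by the relations
$$
 \xi_i^2=1,\qquad(\xi_i\xi_j)^3=1\quad(i<j).
$$
It is finitely presented. Let $g_1,g_2,g_3$ be the three elements
$\xi_i\xi_j$ with $i<j$.

(a) The map $\St_8(\Lambda)\to GL_8(\Lambda)$ factors through $\Gamma$, and
it sends each $1-g_i$ to a unit. Take $\mathcal B=\Mat_8(\Lambda)$ with the
trace $\tau\circ\mathrm{tr}$.

(b) From $g_i^3=1$ and the invertibility of $1-g_i$ we get
$g_i+g_i^{-1}=-1$ in $S$. So the images of the $\xi_i$ in $S$
satisfy~\eqref{eq:clifford}. By~\eqref{eq:unipotent}, the element
$(\xi_1\xi_2\xi_1\xi_3)^p$ maps to $1$ in $S$. On the other hand, its image
in $SL_8(\Q)$ is the non-scalar matrix $1+p(u-1)$. Hence all of $\St_8(\Q)$
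maps to $1$ in $S$. Then the unit $1-g_1$ is zero, and $S=0$.
\end{proof}

\section{Rabinowitz Floer homology and ad\`eles}\label{sec:example}

Fix an even $n\geq4$. We first construct the domain and then compute its
Rabinowitz Floer homology. We use the notation of~\S\ref{sec:input}.

\begin{proposition}\label{prop:domain}
There are a Weinstein domain $V$ of dimension $2n$, a nonzero integer
$\chi$ and a class $\alpha\in H_n(V,\p V;\Z)$ with the following
properties. Here $\alpha_j\in D_j(\Z)$ denotes the image of $\alpha$.

(a) $SH_*(V;\F_p)=0$ for each prime $p$.

(b) The image of $\alpha$ in $SH_*(V;\Q)$ is nonzero.

(c) $\eps_{ij}(w)=\chi\,\langle w,\alpha_i\rangle\,\alpha_j$ for all $i,j$
and all $w\in P_i(\Z)$.
\end{proposition}

\subsection{Wrapped Fukaya categories}

Let $X$ be a Weinstein domain of dimension $2n$ with a trivialization of
the square of its canonical bundle, and let $\bk$ be a field. We write
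$\cW(X;\bk)$ for the category of twisted complexes over the $\Z$-graded
wrapped Fukaya category of graded spin Lagrangians. It is invariant under
Weinstein homotopy~\cite{GPS1}. We use the following results.

\begin{enumerate}
\item[(W1)] Let $M$ be a closed connected spin manifold. A cotangent fiber
$F$ generates $\cW(D^*M;\bk)$, and its endomorphism algebra is
quasi-isomorphic to $C_{-*}(\Omega M;\bk)$. This also holds over $\Z$.
The resulting isomorphism $HW^0(F,F)\cong\Z[\pi_1M]$ respects the
decompositions by homotopy classes of paths~\cite{Ab1,Ab2}.

\item[(W2)] Let $X'$ be obtained from $X$ by attaching Weinstein handles.
The Viterbo functor $\cW(X';\bk)\to\cW(X;\bk)$ is the quotient by the
cocores of the attached handles of index $n$~\cite[\S11.1]{GPS2}. It sends
a Lagrangian tangent to the Liouville field to its intersection with $X$,
with the restricted brane structure~\cite{AS1},~\cite[\S2]{Sy}.

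\item[(W3)] Consider disjoint Lagrangian discs in $X$ which have Legendrian
boundary and are tangent to the Liouville field. After a Weinstein
homotopy, they are the cocores of handles of index $n$ that are attached
last. This is~\cite[Lemma 2.2 and Proposition 2.3]{EGL}. For several discs,
one applies the lemma to their union and the proof of the proposition to
each component.

\item[(W4)] The open-closed map from the Hochschild homology of
$\cW(X;\bk)$ to the symplectic homology of $X$ over $\bk$ is an
isomorphism~\cite{Ga},~\cite[Theorem 1.4]{CDGG}. It sends the class in
$HH_0$ of the identity of any object into the image of
$H^n(X;\Z)\cong H_n(X,\p X;\Z)$~\cite[Theorems 1.4 and 1.8]{La}.
\end{enumerate}

\subsection{Construction of the domain}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
Let $\Gamma$ and $g_1,g_2,g_3$ be as in Proposition~\ref{prop:group}.
Choose a closed connected spin $n$-manifold $M$ with $\pi_1M=\Gamma$ and
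Euler characteristic $\chi(M)\neq0$. For instance, take the boundary of a
regular neighborhood of a presentation complex in $\R^{n+1}$, and if
necessary form the connected sum with $S^2\times S^{n-2}$. Represent the
conjugacy classes of the $g_i$ by disjoint embedded circles $Q_i\subset M$.
Let $L_i\cong S^1\times D^{n-1}$ be their conormal bundles in $D^*M$.

\emph{Step 1. With one of its two spin structures, $L_i$ is isomorphic to a
shift of $\cone(1-g_i:F\to F)$.}

We work over $\Z$. In $T^*S^1$ the endomorphism algebra of a fiber is
$\Z[t^{\pm1}]$. The Floer cohomology of the fiber with the zero section is
$\Z$, and $t$ acts on it by a sign. Changing the spin structure of the zero
section changes this sign. So the zero section with its two spin structures
gives, up to shift, the two objects $\cone(1\pm t)$.

A tubular neighborhood of $Q_i$ defines an inclusion of Liouville sectors
$T^*S^1\times T^*D^{n-1}\subset T^*M$. Taking the product with a fiber of
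$T^*D^{n-1}$ therefore gives a functor from the wrapped category of
$T^*S^1$ to that of $T^*M$~\cite{GPS1,GPS2}. It sends a fiber to a fiber,
and the zero section to $L_i$. It respects homotopy classes of paths. So,
up to conjugation, it sends $t$ to a unit of $\Z[\Gamma]$ which is a
multiple of $g_i^{\pm1}$, that is, to $\pm g_i^{\pm1}$. Since
$1-g_i^{-1}=-g_i^{-1}(1-g_i)$, the claim follows.

\emph{Step 2. There is a Weinstein domain $W$, obtained from $D^*M$ by
attaching three $2$-handles, in which the $L_i$ extend to disjoint
Lagrangian discs $\Delta_i$ tangent to the Liouville field. The spin
structure of $\Delta_i$ restricts to the one from Step 1.}

Choose a small Morse function on $M$ whose gradient $v$ is tangent to the
$Q_i$. Adding the cotangent lift of $v$ to the radial Liouville field gives
a Weinstein structure on $D^*M$~\cite[Example 11.12]{CE}. Its Liouville
field is tangent to the $L_i$.

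Consider the isotropic circle $S_i=S^1\times\mathrm{pt}$ in the Legendrian
$\p L_i=S^1\times S^{n-2}$. A trivialization of its normal bundle in
$\p L_i$ determines, by complexification, a framing for a Weinstein
$2$-handle. The standard $2$-handle contains a Lagrangian handle
$D^2\times D^{n-2}$ which is tangent to the Liouville field. Attach the two
handles simultaneously along $S_i$, as in~\cite[\S2]{EGL}. Then
$\Delta_i=L_i\cup(D^2\times D^{n-2})$ is a disc, because the $2$-handle
cancels the $1$-handle of $L_i$.

Since $n-2\geq2$, the map $\pi_1SO(n-2)\to\pi_1SO(n)$ is onto. So by
changing the trivialization we can arrange that either spin structure of
$L_i$ extends over $\Delta_i$. The Maslov class of $L_i$ vanishes.
Therefore the standard trivialization of the square of the canonical bundle
of $D^*M$ extends over $W$.

\emph{Step 3. Definition of $V$.}

By (W3), after a Weinstein homotopy, $W$ is obtained from a Weinstein
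domain $V$ by attaching three $n$-handles with cocores $\Delta_i$. Apply
(W2) first to $D^*M\subset W$, where there are no $n$-handles, and then to
$V\subset W$. By Steps 1 and 2 we obtain, for each field $\bk$,
\begin{equation}\label{eq:quotient}
 \cW(V;\bk)\simeq\cW(D^*M;\bk)\big/
 \bigl(\cone(1-g_i),\ i=1,2,3\bigr).
\end{equation}
Let $\ol F$ be the image of $F$ in this quotient. It generates
$\cW(V;\bk)$.

Since $n\geq4$, the group $H_n(W;\Z)\cong\Z$ is generated by $[M]$, and
$H^n(W;\Z)\cong\Z$ is generated by the class that takes the value $1$ on
$[M]$. Let $\alpha\in H^n(V;\Z)\cong H_n(V,\p V;\Z)$ be the restriction of
this class. It generates $H^n(V;\Z)$ because $H^{n+1}(W,V;\Z)=0$.

\emph{Step 4. Proof of (a)--(c).}

(a) Let $\bk=\F_p$. By~\eqref{eq:quotient}, the algebra
$S=H^0\mathrm{End}(\ol F)$ receives a homomorphism from $\Z[\Gamma]$ that
sends each $1-g_i$ to a unit. So $S=0$ by Proposition~\ref{prop:group}(b).
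Hence $\cW(V;\F_p)$ is the zero category, and (a) follows from (W4).

(b) Let $\bk=\Q$. By (W1), the homomorphism of differential graded algebras
$$
 C_{-*}(\Omega M;\Q)\to\Q[\Gamma]\to\mathcal B
$$
defines a functor from $\cW(D^*M;\Q)$ to the perfect complexes over
$\mathcal B$. It sends $F$ to $\mathcal B$, and it sends each
$\cone(1-g_i)$ to an acyclic complex. So it factors
through~\eqref{eq:quotient}. The induced map on $HH_0$ sends the class of
the identity of $\ol F$ to
$$
 [1]\in HH_0(\mathcal B)=\mathcal B/[\mathcal B,\mathcal B].
$$
This is nonzero by Proposition~\ref{prop:group}(a). By (W4), the map
$H^n(V;\Z)\to SH_*(V;\Q)$ is therefore nonzero. Since $\alpha$ generates
its source, (b) follows.

(c) The domain $V$ has the homotopy type of a complex of dimension $n$. So
the map $H_k(V)\to H_k(V,\p V)\cong H^{2n-k}(V)$ vanishes unless $k=n$. For
$k=n$ it factors as
$$
 H_n(V)\to H_n(W)\to H^n(W)\to H^n(V),
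$$
where the middle map is given by the intersection form of $W$. A class
$z\in H_n(V)$ maps to $\langle\alpha,z\rangle[M]$ in $H_n(W)$, and
$[M]\cdot[M]=\pm\chi(M)$. Thus $z$ is sent to
$\pm\chi(M)\langle\alpha,z\rangle\alpha$. Now (c) follows from (F2), with
$\chi=\pm\chi(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}

Let $V$ be the domain just constructed. By (a) and the coefficient exact
sequence, multiplication by each prime is bijective on $D=SH_*(V;\Z)$. So
$D$ is a $\Q$-vector space, and $SH_*(V;\Z/q)=0$ for every $q\geq1$.

The groups $D_i(\Z/q)$ are finite with zero colimit, and
$P_i(\Z/q)=\Hom(D_i(\Z/q),\Z/q)$. Consequently, for each $q$ and $i$,
\begin{equation}\label{eq:prozero}
 P_{i'}(\Z/q)\to P_i(\Z/q)\quad\text{is zero for all large }i'.
\end{equation}

By (b), each $\alpha_i$ has infinite order in the finitely generated group
$D_i(\Z)$. So the numbers $\langle w,\alpha_i\rangle$ for $w\in P_i(\Z)$
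form a nonzero subgroup $m_i\Z$. By (c),
\begin{equation}\label{eq:image}
 \eps_{ij}(P_i(\Z))=\chi m_i\Z\,\alpha_j\cong\Z.
\end{equation}

\emph{The integral homology.} Since $D$ is divisible, any given $q$ divides
$\alpha_i$, and hence $m_i$, for all large $i$. By~\eqref{eq:prozero}, each
component of an element of $\lim P_i(\Z)$ is divisible by every $q$. Since
$P_i(\Z)$ is finitely generated, $\lim P_i(\Z)=0$. Write $D=\Q\alpha\oplus Y$.
The limit of~\eqref{eq:Xi} now gives topological isomorphisms
$$
 RFH_*(\p V;\Z)\cong\lim_iD/\chi m_i\Z\alpha
 \cong\Bigl(\lim_i\Q/\chi m_i\Z\Bigr)\oplus Y\cong\Af\oplus Y.
$$
The space $Y$ is nonzero, because $\alpha$ has degree $0$ whereas the unit
of the nonzero ring $D$ has degree $n$.

\emph{Failure of injectivity.} Let $G$ be an abelian group for which
$\kappa$ is injective on this $V$. We show that $G$ satisfies the condition
of Theorem~\ref{thm:main2}(b).

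Use the notation of Section~\ref{sec:bidirected}. The kernel $Z$ of
$A_0\to A_\infty$ is a closed subgroup of a complete metrizable group.
Since $\kappa$ is injective, $Z$ is the union of the closed subgroups
$\ker(A_0\to A_j)$. By Baire's theorem there are $i,j$ such that
\begin{equation}\label{eq:baire}
 Z\cap O_{i0}\subset\ker(A_0\to A_j).
\end{equation}
We fix these $i$ and $j$.

Suppose that $\Z/q$ is a direct summand of $G$. Then~\eqref{eq:baire} also
holds with coefficients in $\Z/q$, and we now work with these coefficients.
Since $SH_*(V;\Z/q)=0$, the group $X_k$ embeds in $P_k$ for every $k$.
By~\eqref{eq:prozero} we get $A_\infty=0$, and so $Z=A_0$. Also
by~\eqref{eq:prozero}, $\eps_{kj}=0$ for large $k$. Hence the map
$D_j\to A_j$ induced by $\iota$ is injective.

For $w\in P_i$, the image of $\eps_{i0}(w)\in D_0$ in $A_0$ lies in
$O_{i0}$. By~\eqref{eq:baire} it vanishes in $A_j$. Therefore
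$\eps_{ij}(w)=0$. So $\eps_{ij}$ is zero with coefficients in $\Z/q$.

By~\eqref{eq:image}, it follows that $\chi m_i\alpha_j$ is divisible by $q$
in $D_j(\Z)$. This is a fixed element of infinite order in a finitely
generated group, so only finitely many $q$ are possible. Thus the finite
cyclic direct summands of $G$ have bounded order.

Finally, let $G_t$ be the torsion subgroup of $G$, and let $C$ be the sum
of basic subgroups of its primary components~\cite[\S\S32--33]{Fu}. Then
$C$ is a direct sum of finite cyclic groups, it is pure in $G$, and $G_t/C$
is divisible. Each cyclic summand of $C$ is bounded and pure in $G$, hence
a direct summand of $G$~\cite[\S27]{Fu}. So $C$ is bounded. Being pure, it
is a direct summand of $G_t$, and its complement is divisible.

This completes the proof of Theorem~\ref{thm:main3}, and hence of the
necessity in Theorem~\ref{thm:main2}(b).\qed

\end{document}
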